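# Existence and Nonexistence of Semi-Waves for KPP-Fisher Free Boundary Problems in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the line, the KPP-Fisher equation with a Stefan free boundary has a unique almost periodic semi-wave in every positive almost periodic medium. We prove that this remains true in $\mathbb R^N$ when the medium is periodic across the direction of propagation. It is false in general: for $N\ge2$, a generic almost periodic medium has no almost periodic semi-wave in any direction. In periodic media we prove that there is a unique pulsating semi-wave in every direction. We also prove that compactly supported spreading solutions converge to these waves in every regular direction of the Wulff shape.

**Keywords.** KPP equation; Stefan problem; Semi-waves; Almost periodic media; Periodic media

**2020 Mathematics Subject Classification.** 35K57; 35R35; 35B15; 35B40.

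## 1 Introduction

Traveling waves in heterogeneous media are described by several notions: pulsating fronts in periodic media [1], Matano's almost periodic waves [20], and the transition fronts of Berestycki and Hamel [2]. For KPP-Fisher equations in one-dimensional almost periodic media, see [21, 17]. In dimension $N\ge2$ it is a further problem to decide whether localized solutions converge to fronts. For periodic bistable and combustion equations, Guo, Hamel and Rossi [14] showed that pulsating fronts appear along some sequences of points. They asked whether these are the only nontrivial limits when the Wulff shape is differentiable.

Du and Lin [10] introduced the free boundary version of the KPP-Fisher equation, whose waves are called semi-waves. On the line, pulsating semi-waves were constructed in [9]. Liang [16] proved the existence and uniqueness of the semi-wave in almost periodic media, and Liang and Zhou [18] showed that there is no other bounded transition semi-wave. The proof in [16] uses the zero number and takes the position of the front as a new time variable. Neither tool is available for $N\ge2$.

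In higher dimensions, weak solutions were constructed in [8, 7]. For constant coefficients, Du, Matano and Wang [11] proved by reflection that a spreading free boundary becomes smooth and stays close to a sphere. In a heterogeneous medium reflection fails, and the free boundary need not be smooth. We know of no published construction of a pulsating semi-wave in every direction of a general periodic medium with $N\ge2$.

The aim of this paper is to determine what becomes of Liang's theorem for the problem
$$
\begin{cases}u_t=\Delta u+u(a(x)-u),&x\in\Omega(t)\subset\mathbb R^N,\\ u=0,\quad u_t=\mu|\nabla u|^2,&x\in\partial\Omega(t).\end{cases}\tag{1.1}
$$
Here $\mu>0$, and $a$ is uniformly continuous with $0<a_0\le a\le a_1$. We write $u^*$ for the unique bounded steady state on $\mathbb R^N$ with positive infimum. It satisfies $a_0\le u^*\le a_1$.

Put $L=1/\mu$. A *solution* is a bounded continuous function $u\ge0$ such that the sets $\Omega(t)=\{u(\cdot,t)>0\}$ increase with $t$ and
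$$
\partial_t\big(u+L\mathbf 1_{\{u>0\}}\big)=\Delta u+u(a-u)\tag{1.2}
$$
in distributions. Its *arrival time* is $T(x)=T_u(x)=\inf\{t:u(x,t)>0\}$.

A *Cauchy solution* starts at $t=0$ from a bounded Lipschitz function $u_0\ge0$ whose positivity set $\Omega_0$ is a Lipschitz domain. It *spreads* if $T<\infty$ everywhere. It is *front-like* in the direction $e$ if $u_0$ vanishes for large $x\cdot e$ and is bounded below by a positive constant for large $-x\cdot e$.

**Definition 1.1.** A solution has *width* $\Lambda\ge1$ if $T$ is finite everywhere and
$$
u\le\Lambda,\qquad u(y,t)\ge1/\Lambda\quad\text{whenever }|y-x|\le1,\ t\ge T(x)+\Lambda.\tag{1.3}
$$
An entire solution of finite width is a *transition semi-wave*.

We shall see that transition semi-waves are nondecreasing in $t$, connect $0$ to $u^*$, and have continuous arrival times.

**Definition 1.2.** A transition semi-wave $u$ is

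1. *planar* in the direction $e$ if there is $C$ such that $T(x)\le T(y)+C$ whenever $x\cdot e\le y\cdot e$;
2. *almost periodic* if $z\mapsto u(z+\cdot,T(z)+\cdot)$ is an almost periodic map from $\mathbb R^N$ to $C_{\rm loc}(\mathbb R^{N+1})$;
3. *pulsating*, with direction $e$ and speed $c>0$, if $u(x+k,t+p\cdot k)=u(x,t)$ for all $k\in\mathbb Z^N$, where $p=e/c$ is its *slope*.

The free boundary of a planar wave stays within bounded distance of a moving hyperplane. The second notion is that of [20, 16]: the solution seen from the front depends almost periodically on the position of the front. It allows unbounded deviations from a hyperplane.

We say that $u$ *approaches* $U$ along a sequence $y_n$ if, with $s_n=T_u(y_n)-T_U(y_n)$,
$$
\sup_{|x-y_n|\le r}\Big(\sup_{t>0}|u(x,t)-U(x,t-s_n)|+|T_u(x)-T_U(x)-s_n|\Big)\to0\quad\text{for every }r>0.
$$
Let $AP_+$ be the set of almost periodic functions on $\mathbb R^N$ with positive infimum, with the uniform topology. We can now state the main results.

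**Theorem 1.1.** *Every $a\in AP_+$ has transition semi-waves. Moreover:*

1. *Suppose that $a\in AP_+$ is periodic with respect to a lattice $\Gamma$ spanning $e^\perp$. Then there is a planar semi-wave $U$ in the direction $e$, unique up to time translation. It is $\Gamma$-periodic and almost periodic. Every $\Gamma$-periodic solution that is front-like in the direction $e$ approaches $U$ along every sequence with $y_n\cdot e\to+\infty$.*
2. *Let $N\ge2$. For all $a$ in a dense $G_\delta$ subset of $AP_+$, every transition semi-wave satisfies*
$$
\limsup_{s\to+\infty}\frac1s\sup_{x\in\mathbb R^N}|T(x+sw)-T(x)|>0\quad\text{for every unit vector }w.\tag{1.4}
$$
*For such $a$ there is no almost periodic semi-wave and no planar semi-wave, in any direction.*

For $N=1$, part (1) recovers the existence and uniqueness theorem of [16]. Part (2) shows that this theorem is a one-dimensional phenomenon.

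**Theorem 1.2.** *Let $a$ be $\mathbb Z^N$-periodic. For every unit vector $e$ there is a pulsating semi-wave $U_e$ in the direction $e$. Its speed $c^*(e)$ is unique and continuous in $e$, and $U_e$ is unique up to time translation. Every planar or almost periodic semi-wave is a time translate of some $U_e$.*

Define
$$
\Phi(x)=\max_{|e|=1}\frac{x\cdot e}{c^*(e)},\qquad\mathcal W=\{\Phi\le1\}.
$$
The convex set $\mathcal W$ is the Wulff shape. A unit vector $\xi$ is *regular* if $\Phi$ is differentiable at $\xi$. In that case the maximum is attained at a single $e=e(\xi)$, the outer normal to $\mathcal W$ at $\xi/\Phi(\xi)$. Almost every direction is regular.

**Theorem 1.3.** *Let $a$ be $\mathbb Z^N$-periodic, and let $u$ be a spreading solution with compactly supported initial data.*

1. *We have $\Phi(x)-C\le T(x)\le\Phi(x)+o(|x|)$ as $|x|\to\infty$.*
2. *If $\xi$ is regular, then $u$ approaches $U_{e(\xi)}$ along every sequence with $|y_n|\to\infty$ and $y_n/|y_n|\to\xi$.*
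3. *If $\xi$ is not regular, no $U_e$ has the property in (2).*

Part (1) is a Freidlin–Gärtner formula, as in [23] for equations without free boundary, and it serves as a step toward (2). Part (2) answers the analogue for (1.1) of the question in [14]. We do not decide whether $\mathcal W$ can have corners. Theorem 1.1(2) makes no claim about quasi-periodic media with prescribed frequencies.

The proofs use no smoothness of the free boundary. We integrate in time, as Duvaut [12] did for the classical Stefan problem. The reaction becomes a memory term, and its concavity gives a comparison principle for the integrated equation. Two arguments of Caffarelli [3] for the obstacle problem are adapted in Lemmas 2.1(1) and 2.4. The result is a local maximum principle, Proposition 2.2, which we use for sliding as in [2] and for doubling of variables as in [4].

Theorem 1.1(2) comes from refraction. A small perturbation of the medium that is homogeneous of degree zero turns the front by a fixed small amount at every dyadic scale. Related phenomena for Hamilton–Jacobi equations are the unbounded velocities of minimizers in [15] and the nonexistence of correctors in [19].

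## 2 Proof of the main results

Unless stated otherwise, $C,c,\gamma$ are positive constants depending only on $N,\mu,a_0,a_1$, a bound for the solutions, and $\Lambda$ once it is available. We use two classical facts.

**(F1)** The Cauchy problem has a unique solution, and it is bounded by $\max\{a_1,\sup u_0\}$ [13, 8, 7].

**(F2)** Bounded solutions are uniformly continuous at positive distance from the initial time. The modulus depends only on that distance and on the bounds [5, 6].

In [13, 8, 7], the term $\mathbf 1_{\{u>0\}}$ is replaced by a function $\chi\in[0,1]$ equal to $1$ where $u>0$. The comparison principle shows that positivity is never lost. The argument in the proof of Lemma 2.5 then shows that $\chi=0$ almost everywhere else.

We use the maximum principle in the following form. If $h$ is continuous and bounded above on $\mathbb R^N\times[s,t]$, $h(\cdot,s)\le0$, and $h_t-\Delta h\le Ch$ in $\{h>0\}$, then $h\le0$. Also, a distributional inequality $h_t-\Delta h\le f$ with $h$ and $f$ continuous holds in the viscosity sense, so it can be tested at maximum points.

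### 2.1 The width of the front

Let $W(x,t)=W_u(x,t)$ be the integral of $u(x,\cdot)$ up to time $t$. Then $\{W>0\}=\{u>0\}$, and
$$
W_t-\Delta W=aW-\int^tu^2\,ds-L\mathbf 1_{\{u>0\}}+E_0.\tag{2.1}
$$
Here $E_0=u_0+L\mathbf 1_{\Omega_0}$ for a Cauchy solution. For a transition semi-wave we put $E_0=0$ and $\Omega_0=\emptyset$. Thus $W\in W^{2,1}_{q,\rm loc}$ for all $q<\infty$. Since $\mathbf 1_{\{u>0\}}$ is left continuous in $t$, (2.1) also holds at each fixed time.

**Lemma 2.1.** *Let $u$ be a Cauchy solution or a transition semi-wave, and put $\kappa_0=\min\{L/(2a_1),L/(4N)\}$.*

1. *If $x\in\Omega(t)$ and $B_1(x)\cap\Omega_0=\emptyset$, then $\max_{\overline B_1(x)}W(\cdot,t)\ge\kappa_0$.*
2. *If $\Omega(s)\subset\{x\cdot e<b\}$, then $\Omega(t)\subset\{x\cdot e<b+C(1+t-s)\}$ for $t>s$.*
3. *For a Cauchy solution, each component of $\Omega(t)$ meets $\Omega_0$. For a transition semi-wave, $T$ is unbounded below on each component.*
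4. *If $W(x,t)\ge\kappa>0$ and $t\le T(x)+t_1$, then $u(x,t)\ge c(\kappa,t_1)>0$.*

*Proof.* (1) Otherwise $\Delta W\ge L-a_1W\ge L/2$ in $\Omega(t)\cap B_1(x)$. Then $W(y,t)-L|y-x|^2/(4N)$ is subharmonic in this set, positive at $x$, and nonpositive on the boundary. This is impossible.

(2) The function $\widetilde W=W-W(\cdot,s)$ satisfies $\widetilde W_t-\Delta\widetilde W\le a_1\widetilde W+C\mathbf 1_{\{x\cdot e<b\}}$. Hence $\widetilde W\le Ce^{(a_1+2)(t-s)-(x\cdot e-b)}$. Now apply (1).

(3) If this fails for a component $\mathcal C$, then $h=W\mathbf 1_{\mathcal C}$ is continuous up to time $t$ and vanishes at some earlier time. It satisfies $h_t-\Delta h\le a_1h$ where it is positive. So $h=0$, a contradiction.

(4) There is $s\le t$ with $W(x,s)\ge\kappa/2$ and $u(x,s)\ge\kappa/(2t_1)$. By (F2), $u(\cdot,s)\ge\kappa/(4t_1)$ on a ball of definite radius about $x$. An exponentially decaying multiple of the first Dirichlet eigenfunction of that ball is a lower solution. ∎

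Fix $R_0\ge4$ such that the first Dirichlet eigenvalue of $B_{R_0}$ is at most $a_0/4$. Let $\varphi$ be the eigenfunction with maximum $1$. If $u(\cdot,s)\ge m>0$ in $B_{R_0}(x)$, then $\min\{a_0/2,me^{a_0(t-s)/4}\}\varphi(\cdot-x)$ is a lower solution. Therefore
$$
u(y,t)\ge c\min\{1,me^{a_0(t-s)/4}\}\qquad(|y-x|\le3,\ t\ge s).\tag{2.2}
$$

**Lemma 2.2.** *There are $K,c_1>0$ such that, for a Cauchy solution, $W(x,t)\ge K$ implies $u(y,t)\ge c_1$ for $|y-x|\le3$.*

*Proof.* Let $M$ be a bound for $u$. By (2.1), $W+1$ solves a linear heat equation with bounded potential. Harnack's inequality gives $K_1\ge M$ such that $W(x,t_1)=K_1$ implies $B_{2R_0}(x)\subset\Omega(t_1+1)$.

For $s\ge t_1+2$, Harnack's inequality for $u$ gives $u(\cdot,s+1)\ge c\,u(x,s)$ in $B_{R_0}(x)$. Put $K=K_1+3M+1$. If $W(x,t)\ge K$, then $\int_{t_1+2}^{t-1}u(x,s)\,ds\ge1$. Hence $e^{a_0(t-s)/4}u(x,s)\ge a_0/4$ for some $s\in[t_1+2,t-1]$. Apply (2.2) from time $s+1$. ∎

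Consequently, once $W$ reaches $K$ at a point, it reaches $K$ within distance $3$ after a further time $K/c_1$. Together with (2.2), this shows that $u$ spreads whenever $\Omega_0$ contains a closed ball of radius $R_0$.

**Proposition 2.1.** *Front-like solutions, and spreading solutions with compactly supported data, have finite width. For $u_0=\min\{1,(b-x\cdot e)_+\}$, the width depends only on $N,\mu,a_0,a_1$.*

*Proof.* By (2.2) and Lemma 2.2, $u$ spreads, and there is $t_*$ with $W(\cdot,t_*)\ge K$ on $\Omega_0+B_1$. For the last family of data, $t_*$ depends only on the stated quantities.

Let $\kappa=\kappa_0/2$ and
$$
h=\varepsilon(\min\{W,K\}-\kappa)-u.
$$
For small $\varepsilon$, Lemma 2.1(4) gives $h(\cdot,t_*)\le0$, and Lemma 2.2 gives $h\le0$ where $W\ge K$. In $\{h>0,\ t>t_*\}$ we therefore have $\kappa<W<K$, $E_0=0$ and $0<u<\varepsilon K$. There,
$$
h_t-\Delta h\le a_1h+\varepsilon(a_1\kappa-L+\varepsilon K^2)\le a_1h.
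$$
So $h\le0$ for $t\ge t_*$.

Now fix $x$. If $B_1(x)$ meets $\Omega_0$, then $W(x,t_*)\ge K$. Otherwise Lemma 2.1(1) gives $z\in\overline B_1(x)$ with $W(z,T(x)+t_*)\ge2\kappa$. From then on, $W_t(z,\cdot)\ge\varepsilon\kappa$ until $W(z,\cdot)$ reaches $K$. In both cases Lemma 2.2 yields (1.3). ∎

**Lemma 2.3.** *Let $u$ have width $\Lambda$.*

1. *We have $|T(x)-T(y)|\le\Lambda(1+|x-y|)$, and $u\ge c(\kappa)>0$ where $W\ge\kappa$. The function $\min\{W,1\}$ is Lipschitz with constant $C$.*
2. *We have $|u(x,t)-u^*(x)|\le Ce^{-\gamma(t-T(x))}$ for $t\ge T(x)$.*
3. *If $u$ is entire, it is nondecreasing in $t$. If $u$ is a Cauchy solution, then $u(x,t)-u(x,s)\le Ce^{-\gamma t}$ for $s\ge t$.*

*Proof.* (1) The first two claims follow from (1.3) and Lemma 2.1(4). If $W(x,t)\le1$, then $t\le T(x)+2\Lambda$. So $W$ and $\Delta W$ are bounded by $C$ in $B_1(x)$ at time $t$, and $|\nabla W(x,t)|\le C$.

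(2) Let $d=t_0-T(x_0)\ge8\Lambda$ and $r=d/(8\Lambda)$. In $B_r(x_0)\times[t_0-d/2,t_0]$ we have $u\ge1/\Lambda$. There $y=u/u^*-1$ solves
$$
y_t-\Delta y-2\nabla\log u^*\cdot\nabla y+uy=0.
$$
For small $\nu>0$, compare $\pm y$ with the upper solution
$$
Ce^{-(t-t_0+d/2)/\Lambda}+Ce^{\nu(\sqrt{1+|x-x_0|^2}-r)}.
$$

(3) Fix $\sigma>0$ and put $u^\sigma=u(\cdot,\cdot+\sigma)$ and $\mathcal L=\partial_t-\Delta-a+u+u^\sigma$. In $\{u>0\}$,
$$
\mathcal L(u-u^\sigma)=0,\qquad\mathcal Lu=uu^\sigma.
$$
Let $\kappa=\min\{1/4,L/(8a_1)\}$. Choose a smooth function $\psi$ with values in $[\kappa,3\kappa]$, equal to $3\kappa-w$ for $w\le\kappa$ and to $\kappa$ for $w\ge4\kappa$. Consider times $t\ge t_1$, where $t_1=2\Lambda$ for a Cauchy solution and $t_1$ is arbitrary for an entire one.

In $\{0<W<\kappa\}$ we have $E_0=0$, and (2.1) gives $\mathcal L\psi(W)\ge L-4a_1\kappa\ge L/2$. In $\{W\ge\kappa\}$, part (1) gives $\mathcal L\psi(W)\ge-C$ and $uu^\sigma\ge c$. So for large $K'$, the function $\Psi=K'u+\psi(W)$ satisfies $\kappa\le\Psi\le C$, and $\mathcal L\Psi\ge L/2$ in $\{u>0\}$.

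For small $\gamma$, the maximum principle gives $u-u^\sigma\le(\Lambda/\kappa)e^{-\gamma(t-t_1)}\Psi$. For an entire solution let $t_1\to-\infty$. ∎

For $\ell>0$, let $\tau_u(x,\ell)$ be the time at which $W_u(x,\cdot)=\ell$. It decreases to $T_u(x)$ as $\ell\to0$. Put
$$
\hat u(x,t)=\inf_{s\ge t}u(x,s),\qquad\rho_u(x)=\int(u-\hat u)(x,t)\,dt.
$$
Lemma 2.3 gives
$$
\Big|\tau_u(x,\ell)-T_u(x)-\frac{\ell}{u^*(x)}\Big|\le C,\qquad0\le\rho_u(x)\le Ce^{-\gamma T_u(x)},\tag{2.3}
$$
where the second estimate concerns Cauchy solutions. For entire solutions $\rho_u=0$.

### 2.2 Comparison principles

Let $u,v$ have width $\Lambda$ and coefficients $a_u,a_v$. We work in balls that miss their initial supports, and there we extend Cauchy solutions by zero to earlier times. Time translates are allowed. Put
$$
D=W_v-W_u,\qquad Z=\tau_u-\tau_v.
$$
If $a_u=a_v$, then $|Z-(T_u-T_v)|\le C$ by (2.3). Equation (2.1) gives
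$$
D_t-\Delta D=Q+(a_v-a_u)W_v-L\big(\mathbf 1_{\{v>0\}}-\mathbf 1_{\{u>0\}}\big),\qquad Q=a_uD-\int^t(v^2-u^2)\,ds.\tag{2.4}
$$
We have $v^2-u^2\ge2uD_t\ge2\hat uD_t-2\Lambda(u-\hat u)$. Integration by parts in time yields
$$
Q\le(a_u-2\hat u)D+2\int^tD\,d\hat u+2\Lambda\rho_u.\tag{2.5}
$$
The measure $d\hat u$ is nonnegative and has mass at most $\Lambda$. In particular,
$$
Q(x,t)\le C_1\Big(|D(x,t)|+\sup_{s\le t}D_+(x,s)+\rho_u(x)\Big).\tag{2.6}
$$

The next lemma carries an interior inequality up to the free boundary.

**Lemma 2.4.** *There is $\theta\in(0,1)$ with the following property. Let $0<\eta\le1$, and suppose that in $\overline B_1(x_0)\times(-\infty,t_0]$*
$$
\rho_u\le\theta\eta,\qquad a_v-a_u\le\theta\eta,\qquad D\le\theta\eta,\qquad D\le-\eta\ \text{ where }W_u\ge\theta.
$$
*Then $D(x_0,t_0)\le0$.*

*Proof.* Suppose not. Put $\beta=L/(4N)$, and take $\theta<\beta/2$. On the part of the cylinder where $W_u\le\theta$, the function
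$$
h=D+\eta W_u-\eta\beta|x-x_0|^2
$$
has a positive maximum. It is negative where $W_u=\theta$ or $|x-x_0|=1$, and nonpositive where $W_v=0$. So none of these holds at the maximum point.

At that point $|D|\le\theta\eta$ and $W_v\le2\theta$. By (2.1), (2.4) and (2.6),
$$
-2N\beta\eta\le(\partial_t-\Delta)(D+\eta W_u)\le Q+(a_v-a_u)W_v+\eta a_1W_u-\eta L\le\eta(C\theta-L).
$$
This is false for small $\theta$. ∎

The following proposition is the main tool. It is essential that $R$ does not depend on $\eta$.

**Proposition 2.2.** *For every $A\ge1$ there is $R\ge2$ with the following property. Let $0<\eta\le1$, and let $B=\overline B_R(x_0)$ miss the initial supports. Assume $a_v\le a_u$ and $\rho_u\le\eta/R$ in $B$. Let $\ell_0>0$, $t_0=\tau_v(x_0,\ell_0)$ and $Z_0=Z(x_0,\ell_0)$, and suppose that*
$$
Z(x,\ell)\le Z_0+A\eta\quad\text{whenever }x\in B,\ \tau_v(x,\ell)\le t_0.\tag{2.7}
$$
*Then neither of the following can hold:*

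*(a) $Z(x,\ell)\le Z_0-\eta$ whenever $x\in B$ and $\tau_v(x,\ell)\le t_0-A$;*

*(b) $a_v\le a_u-R\eta$ in $B$.*

*Proof.* Translate $u$ in time so that $Z_0=\eta/2$. Then $D(x_0,t_0)>0$. In each case we contradict this by Lemma 2.4.

Put $D'=W_v-W_u(\cdot,\cdot-\eta/2)$ and $A'=(A+2)\Lambda$. By (2.7), $W_v(x,t)\le W_u(x,t+(A+1)\eta)$ in $B\times(-\infty,t_0]$. Hence $D\le D'\le A'\eta$ there.

Assume (a). Then $D'\le0$ in $B$ for $t\le t_0-A$. For later times compare $D'$ with
$$
\omega=\frac{A'\eta}R\,e^{(2N+3C_1+1)(t-t_0+A)}(1+|x-x_0|^2),
$$
which exceeds $D'$ on $\partial B$. At a first contact point we would have $W_v>0$. Then (2.4) and (2.6) would give $\omega_t-\Delta\omega\le3C_1\omega$, which is false. Hence $D'\le C(A)\eta/R$ in $\overline B_1(x_0)\times(-\infty,t_0]$.

Where $W_u\ge\theta$, Lemma 2.3(1) gives
$$
D'-D=\int_{t-\eta/2}^tu\,ds\ge2c\eta
$$
with some $c\in(0,1)$. For large $R$, Lemma 2.4 applies with $c\eta$ in place of $\eta$.

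Assume (b), and put $\eta'=A'\eta/\theta$. Since $R\eta\le a_1$, we have $\eta'\le\theta/4$ for large $R$. To apply Lemma 2.4 with $\eta'$, it remains to show that $D(x_1,t_1)\le-\eta'$ whenever $|x_1-x_0|\le1$, $t_1\le t_0$ and $W_u(x_1,t_1)\ge\theta$.

Suppose this fails. By Lemma 2.3(1), $W_u\ge\theta/2$ in $\overline B_r(x_1)\times[t_1-r^2,t_1]$ for a fixed $r\in(0,1)$. In this cylinder maximize
$$
D-2\eta'r^{-2}\big(|x-x_1|^2+t_1-t\big).
$$
The maximum exceeds $-\eta'$, so it is not attained on the parabolic boundary. At the maximum point $|D|\le\eta'$ and $W_v\ge\theta/4$. Therefore
$$
-2(2N+1)r^{-2}\eta'\le D_t-\Delta D\le3C_1\eta'-R\eta\theta/4.
$$
This is false for large $R$. ∎

Let $R_1$ be the radius corresponding to $A=2$.

**Corollary 2.1.** *Let $u$ be entire and $a_u=a_v$. Let $G\subset\mathbb R^N$, and suppose that $G'=G+\overline B_{R_1}$ misses the initial support of $v$. Assume that $T_v$ is bounded below on $G'$, and that $T_u-T_v$ is bounded above on $G'\cap\{T_v\le t\}$ for each $t$. Then*
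$$
\sup_{x\in G,\ \ell>0}Z\le\sup_{x\in G'\setminus G,\ \ell>0}Z.
$$

*Proof.* Choose $(x_0,\ell_0)$ at which $Z-\eta\tau_v$ is within $\eta$ of its supremum over $\{x\in G',\ \tau_v\le t\}$. If $x_0\in G$, then both (2.7) and (a) hold with $A=2$, which is impossible. So $x_0\in G'\setminus G$. Let $\eta\to0$ and then $t\to\infty$. ∎

**Lemma 2.5.** *Let $u_n$ have width $\Lambda$ and coefficients $a_n$, with $a_n(y_n+\cdot)\to a$ locally uniformly. For Cauchy solutions assume also $T_{u_n}(y_n)\to\infty$. Then a subsequence of $u_n(y_n+x,T_{u_n}(y_n)+t)$ converges locally uniformly to a transition semi-wave of width $\Lambda$ for $a$.*

*The corresponding arrival times converge locally uniformly to its arrival time, which is continuous. The functions $\tau-\ell/u^*$ converge locally uniformly on $\mathbb R^N\times[0,\infty]$, and their limit is continuous there.*

*Proof.* Denote the translates again by $u_n$. Then $|T_{u_n}(x)|\le\Lambda(1+|x|)$, and the initial supports recede to infinity. By (F2), along a subsequence $u_n\to u$ and $W_{u_n}\to W_u$ locally uniformly. Lemma 2.3(1) gives $\{W_u>0\}=\{u>0\}$.

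Equation (2.1) holds in the limit with $\mathbf 1_{\{u>0\}}$ replaced by a weak limit $\chi$, which equals $1$ where $u>0$. Almost everywhere on $\{W_u=0\}$, all other terms of that equation vanish, because $W_u\in W^{2,1}_{q,\rm loc}$. So $\chi=0$ there, and $u$ solves (1.2).

If $x_n\to x$, then clearly $\limsup T_{u_n}(x_n)\le T_u(x)$. Hence (1.3) passes to the limit. For the opposite inequality fix $s>0$, and consider the pair $u(\cdot,\cdot+s)$ and $v=u_n(\cdot+x_n-x,\cdot)$. For this pair,
$$
D=-\int_t^{t+s}u\,dt'+o(1)
$$
locally uniformly. By Lemma 2.3(1), Lemma 2.4 applies at $(x,T_u(x)-s)$ for large $n$. It gives $T_{u_n}(x_n)\ge T_u(x)-s$. This proves the convergence of the arrival times. Taking $u_n=u$ proves continuity.

The last claim holds for $\ell$ in compact subsets of $(0,\infty)$ by Lemma 2.3(1) and (2). It holds near $\ell=0$ by monotonicity in $\ell$ and the convergence of the arrival times. It holds near $\ell=\infty$ because $\partial_\ell(\tau-\ell/u^*)=1/u-1/u^*$ decays exponentially in $\ell$. ∎

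**Proposition 2.3.** *Let $u,v$ be transition semi-waves for the same $a$, and suppose that $Z(x_n,\ell_n)\to M=\sup Z<\infty$. After passing to a subsequence, there are points $y_n$ with $T_v(y_n)\le T_v(x_n)$ such that*
$$
u(y_n+x,T_v(y_n)+M+t)\quad\text{and}\quad v(y_n+x,T_v(y_n)+t)
$$
*converge to the same transition semi-wave.*

*Proof.* We may assume $M=0$. Apply Lemma 2.5 along $x_n$, and denote the limits again by $u,v$. Now $D\le0$ everywhere, and $Z(0,\ell_0)=0$ for some $\ell_0\in[0,\infty]$.

We claim that $D(x_1,t_1)=0$ at some point where $W_u>0$. Suppose instead that $D<0$ in $\{W_u>0\}$. Then $\ell_0$ is $0$ or $\infty$.

If $\ell_0=0$, then $T_u(0)=T_v(0)$. The function $D$ has a negative maximum on the compact set $\{|x|\le1,\ t\le T_u(0)+1,\ W_u\ge\theta\}$. For small $s>0$, Lemma 2.4 therefore applies to $u(\cdot,\cdot-s)$ and $v$ at $(0,T_u(0)+s)$. It gives $W_v(0,T_v(0)+s)=0$, which is false.

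If $\ell_0=\infty$, use Lemma 2.3(2). As $t\to\infty$, $D$ and $Q$ converge locally uniformly to continuous functions $D_\infty$ and $Q_\infty$, and $\Delta D_\infty=-Q_\infty$. We have $D_\infty\le0=D_\infty(0)$. By (2.5), $Q_\infty(0)\le2\int D(0,\cdot)\,du(0,\cdot)<0$. So $D_\infty$ is strictly subharmonic near its maximum point, a contradiction. The claim is proved.

By (2.4) and (2.5), $D_t-\Delta D\le(a-2u)D$ in $\{W_v>0\}$. Let $\mathcal C$ be the component of $\{v(\cdot,t_1)>0\}$ containing $x_1$. The strong maximum principle gives $D=0$ for $x\in\mathcal C$ and $T_v(x)<t\le t_1$. Since $W_u$ is nondecreasing in $t$, it follows that $u=v$ in $\mathcal C\times(-\infty,t_1]$.

By Lemma 2.1(3), there are $z_j\in\mathcal C$ with $T_v(z_j)\to-\infty$. By Lemma 2.3(1), $\mathcal C$ contains balls about $z_j$ whose radii tend to infinity. A diagonal choice $y_j=x_{n_j}+z_j$ and Lemma 2.5 complete the proof. ∎

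### 2.3 Almost periodic media

*Proof of Theorem 1.1(1).* In this proof constants may also depend on $\Gamma$ and on the constants in Definition 1.2(1).

**Step 1: existence.** For any $a$, take the solutions with data $\min\{1,(-n-x\cdot e)_+\}$. By Proposition 2.1, Lemma 2.1(2) and Lemma 2.5 with $y_n=0$, they produce a transition semi-wave. Its width depends only on $N,\mu,a_0,a_1$. This proves the first sentence of the theorem.

Now let $a$ and a front-like solution be $\Gamma$-periodic, with $\Omega_0\subset\{x\cdot e<b\}$. Let $b<x\cdot e\le y\cdot e$ and $t>T(y)$. By Lemma 2.1(3), $\Omega(t)$ contains a point $z$ with $z\cdot e=x\cdot e$. By periodicity we may take $|z-x|\le C$. Thus $T(x)\le T(y)+C$.

Hence the limits of such solutions are planar. In particular, each $g$ in the hull $H(a)$ of $a$ has a planar semi-wave $U_g$, with constants independent of $g$. We normalize its arrival time to vanish at the origin.

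**Step 2: the lag between two planar waves is bounded.** This step does not use periodicity. For a planar wave, $\Omega(T(x)-C)\subset\{y:y\cdot e<x\cdot e\}$. So Lemma 2.1(2) gives
$$
T(y)-T(x)\ge c\,(y-x)\cdot e-C\qquad\text{if }(y-x)\cdot e\ge0.\tag{2.8}
$$
Also, the oscillation of $T$ on the slab $S_b=\{b-R_1\le x\cdot e\le b\}$ is bounded independently of $b$.

Let $u,v$ be planar in the direction $e$ for the same $a$. Corollary 2.1, applied to both orderings of the pair, gives
$$
\inf_{S_b\times(0,\infty)}Z\le Z(x,\ell)\le\sup_{S_b\times(0,\infty)}Z\qquad\text{for }x\cdot e>b.\tag{2.9}
$$
Letting $b\to-\infty$, we see that $Z$ has bounded oscillation, and so it is bounded.

**Step 3: uniqueness.** Let $u$ be planar and $k\in\Gamma$. Put $M=\sup[\tau_u(x+k,\ell)-\tau_u(x,\ell)]$. Proposition 2.3, applied to $u(\cdot+k,\cdot)$ and $u$, gives a planar wave whose arrival time satisfies $T(x+k)=T(x)+M$. Since $k\perp e$, this forces $M=0$. The same holds for $-k$, so $u$ is $\Gamma$-periodic.

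Now let $u,v$ be planar and $M=\sup Z$. By (2.9), we can choose $(x_n,\ell_n)$ in Proposition 2.3 with $x_n\cdot e\to-\infty$. By (2.8), $y_n\cdot e\to-\infty$ as well. Lemma 2.5 and periodicity show that $Z\to M$ uniformly on $S_{y_n\cdot e}\times(0,\infty)$. Then (2.9) gives $Z\equiv M$. So $u$ is a time translate of $v$.

**Step 4: almost periodicity and stability.** By uniqueness and Lemma 2.5, $g\mapsto U_g$ is continuous on the compact set $H(a)$. Uniqueness also gives
$$
U_a(z+x,T_{U_a}(z)+t)=U_{a(z+\cdot)}(x,t).
$$
Hence $U=U_a$ is almost periodic.

Finally, let $u$ be $\Gamma$-periodic and front-like, and let $y_n\cdot e\to+\infty$. Along a subsequence, $a(y_n+\cdot)\to g$. By Step 1 and uniqueness, the translates of both $u$ and $U$ in Lemma 2.5 converge to $U_g$. By Lemma 2.3(2), the convergence is uniform in $t$. ∎

*Proof of Theorem 1.1(2).*

**Step 1: almost periodic waves have a slope.** Let $u$ be an almost periodic semi-wave, and let $e_1,\dots,e_N$ be the coordinate vectors. By Lemma 2.5, $T(\cdot+e_i)-T$ is an almost periodic function. Let $p_i$ be its mean.

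Given $\varepsilon>0$, average $T$ over sufficiently large cubes. The resulting function $\overline T$ differs from $T$ by a bounded amount, and $|\overline T(\cdot+e_i)-\overline T-p_i|\le\varepsilon$. Summing along lattice paths gives
$$
T(x+z)-T(x)=p\cdot z+o(|z|)\quad\text{uniformly in }x.\tag{2.10}
$$
Since $N\ge2$, (1.4) fails for a unit vector $w\perp p$. For a planar wave it fails for $w\perp e$. So it suffices to prove (1.4) for generic $a$.

**Step 2: reduction.** Fix an integer $\Lambda$, take $a_0=1/\Lambda$ and $a_1=\Lambda$, and let $R$ be given by Proposition 2.2 with $A=4$. Fix also an integer $m$ and a vector $w$ from a countable dense subset of the unit sphere. Let $\mathcal F$ be the set of $a\in AP_+$ with $1/\Lambda\le a\le\Lambda$ that have a transition semi-wave of width $\Lambda$ satisfying
$$
|T(x+sw)-T(x)|\le\frac{|s|}{2R}+m\qquad(x\in\mathbb R^N,\ s\in\mathbb R).\tag{2.11}
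$$
By Lemma 2.5, $\mathcal F$ is closed. By Lemma 2.3(1), every $a$ for which (1.4) fails lies in one of these countably many sets. By Baire's theorem, it suffices to prove that $\mathcal F$ has empty interior.

Suppose that $\mathcal F$ contains the closed ball of radius $\delta\le1$ about $b$. For $\lambda\ge1$ define
$$
V(x)=-\delta\,\frac{x\cdot w}{\sqrt{\lambda^2+|x|^2}}.
$$
Writing $x^\perp=x-(x\cdot w)w$, we have
$$
-\partial_wV=\delta\,\frac{\lambda^2+|x^\perp|^2}{(\lambda^2+|x|^2)^{3/2}}>0.\tag{2.12}
$$
The function $V$ is a locally uniform limit of continuous periodic functions bounded by $\delta$. So, by Lemma 2.5, the coefficient $a_u=b+V$ has a transition semi-wave $u$ of width $\Lambda$ satisfying (2.11).

Put $v=u(\cdot+\lambda w,\cdot)$, so that $a_v=a_u(\cdot+\lambda w)$. Translate time so that $T_v(0)=0$. We will choose $\beta\in(0,1)$, then $J\ge2$, and finally a large $\lambda\ge m+2R$ with
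$$
\|b(\cdot+\lambda w)-b\|_\infty\le\beta/J.
$$
Arbitrarily large such $\lambda$ exist because $b$ is almost periodic.

**Step 3: penalization.** By (2.12), $a_v\le a_u+\beta/J$ everywhere. Hence $1+\Lambda\beta/J$ times the steady state for $a_u$ is an upper solution for $a_v$, and it dominates the steady state for $a_v$. On the set
$$
\mathcal D=\{(x,\ell):|x|\le J\lambda,\ \tau_v(x,\ell)\le J\lambda\}
$$
we have $\ell\le CJ\lambda$. So (2.3) and Lemma 2.3(1) give
$$
Z\le C_0\lambda\ \text{ on }\mathcal D,\qquad Z(0,0+)\ge-C_0\lambda,
$$
where $C_0\ge1$ is independent of $\beta,J,\lambda$. Set $J=2e^{3C_0/\beta}$ and
$$
F=Z-\beta\lambda\log\Big(1+\frac{|x|}\lambda\Big)-\frac{\zeta_+^2}{3C_0\lambda},\qquad\zeta=\tau_v(x,\ell)+\frac{|x|}R.
$$

Choose $(x_0,\ell_0)\in\mathcal D$ at which $F$ is within $1/\lambda$ of its supremum over $\mathcal D$. Let $t_0,Z_0,\zeta_0$ be the values of $\tau_v,Z,\zeta$ there. Since $F(0,0+)\ge-C_0\lambda$, each of the two penalties is at most $3C_0\lambda$ at this point. Therefore
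$$
\lambda+|x_0|\le J\lambda/2,\qquad\zeta_0\le3C_0\lambda.
$$
The second bound gives $T_v(x_0)\le3C_0\lambda-|x_0|/R$. On the other hand, (2.11) and Lemma 2.3(1) give
$$
T_v(x_0)\ge-\frac{|x_0|}{2R}-m-\Lambda(1+|x_0^\perp|).
$$
It follows that $|x_0|\le C(\lambda+|x_0^\perp|)$. Integrating (2.12) over segments of length $\lambda$, we obtain
$$
a_u-a_v\ge\frac{c\delta\lambda}{\lambda+|x_0|}-\frac\beta J\ge\frac{(c\delta-\beta)\lambda}{\lambda+|x_0|}\quad\text{in }\overline B_R(x_0),
$$
with $c\le1$ independent of $\beta,J,\lambda$. Choose $\beta$ so that $(1+2R^2)\beta\le c\delta$, and put
$$
\eta=\frac{2R\beta\lambda}{\lambda+|x_0|},\qquad\sigma=\frac{(\zeta_0)_+}{3C_0\lambda}.
$$
Then $\eta,\sigma\le1$, and $a_v\le a_u-R\eta$ in $\overline B_R(x_0)$. Since $\eta\ge\beta/J$, we may take $\lambda$ so large that $\lambda\eta\ge4$.

**Step 4: contradiction.** Let $|x-x_0|\le R$ and $\tau_v(x,\ell)\le t_0$. Then $(x,\ell)\in\mathcal D$ and $\zeta\le\zeta_0+1$. The logarithmic penalty exceeds its value at $x_0$ by at most $\eta/2$. The choice of $(x_0,\ell_0)$ gives
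$$
Z(x,\ell)\le Z_0+\eta/2+2/\lambda+2\sigma\le Z_0+\eta+2\sigma.
$$

If $\sigma<\eta$, then (2.7) and (b) both hold, contrary to Proposition 2.2.

If $\sigma\ge\eta$, then $\zeta_0\ge3$, and (2.7) holds with $\sigma$ in place of $\eta$. When $\tau_v(x,\ell)\le t_0-4$ we have $\zeta\le\zeta_0-3$, so the quadratic penalty drops by at least $3\sigma$. Thus $Z\le Z_0+\eta-3\sigma\le Z_0-\sigma$ at those points. This is (a) with $\sigma$ in place of $\eta$, again contrary to Proposition 2.2. ∎

### 2.4 Periodic media

From now on $a$ is $\mathbb Z^N$-periodic. For a transition semi-wave $u$, let $\mathcal H(u)$ be the set of locally uniform limits of $u(k_n+x,T(k_n)+t)$ with $k_n\in\mathbb Z^N$. By Lemma 2.5, its elements are transition semi-waves for $a$, and $\mathcal H(v)\subset\mathcal H(u)$ for $v\in\mathcal H(u)$.

**Lemma 2.6.** *For each $k\in\mathbb Z^N$, the set $\mathcal H(u)$ contains a pulsating semi-wave whose slope satisfies*
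$$
p\cdot k=\sup_{x,\ell}\,[\tau_u(x+k,\ell)-\tau_u(x,\ell)].
$$
*If all pulsating semi-waves in $\mathcal H(u)$ have the same slope, then $u$ is pulsating with that slope.*

*Proof.* The supremum $M$ is finite by (2.3) and Lemma 2.3(1). Apply Proposition 2.3 to $u(\cdot+k,\cdot)$ and $u$, and replace the points $y_n$ by nearest lattice points. We obtain $v\in\mathcal H(u)$ with $v(x+k,t+M)=v(x,t)$.

Every element of $\mathcal H(v)$ inherits this identity. Repeat the argument successively with the $N$ coordinate vectors. This gives $U\in\mathcal H(u)$ and $p\in\mathbb R^N$ such that $U(x+l,t+p\cdot l)=U(x,t)$ for all $l\in\mathbb Z^N$, and $p\cdot k=M$. Lemma 2.1(3) shows that $p\ne0$.

For the last claim, apply the first to $k$ and $-k$. We get $\tau_u(x+k,\ell)-\tau_u(x,\ell)\equiv p\cdot k$. ∎

*Proof of Theorem 1.2.* First let $e$ be parallel to an integer vector. Theorem 1.1(1), with $\Gamma=e^\perp\cap\mathbb Z^N$, gives a planar wave whose width $\Lambda_0$ is independent of $e$. By uniqueness, each of its lattice translates is a time translate. So it is pulsating, and planarity forces its direction to be $e$.

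The slopes of these waves satisfy $|p|\le\Lambda_0$. For arbitrary $e$, approximate $e$ by such directions and use Lemma 2.5. The limiting slope is nonzero by Lemma 2.1(3). This gives $U_e$, which we normalize by $T_{U_e}(0)=0$.

A pulsating wave with slope $p$ has $T(x)=p\cdot x+O(1)$, so it is planar. By Step 2 of the proof of Theorem 1.1(1), two pulsating waves $u,v$ with the same direction have bounded $Z$. Hence they have the same slope. Now use Proposition 2.3 with the points $y_n$ replaced by nearest lattice points. Lattice translations act on $u$ and $v$ as the same time translations, so $u$ is a time translate of $v$. Continuity of $c^*$ follows from uniqueness and Lemma 2.5.

If $u$ is planar in the direction $e$, so is every element of $\mathcal H(u)$. Thus every pulsating element has slope $e/c^*(e)$. If $u$ is almost periodic, every pulsating element has the slope $p$ in (2.10). In both cases $u$ is pulsating by Lemma 2.6. ∎

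*Proof of Theorem 1.3(1).* Apply Corollary 2.1 to $U_e$ and $u$, with $G$ the exterior of a large ball. The sets $\{T\le t\}$ are bounded by Lemma 2.1(2), so the hypotheses hold. We obtain $T(x)\ge x\cdot e/c^*(e)-C$, uniformly in $e$. Hence $T\ge\Phi-C$.

By Lemma 2.6 and Theorem 1.2, every transition semi-wave for $a$ has increments at most $\Phi(k)$ along $k\in\mathbb Z^N$. So Lemma 2.5 gives
$$
\limsup_{|x|\to\infty}\,[T(x+k)-T(x)]\le\Phi(k).
$$
Summing, $T(jk)\le j\Phi(k)+o(j)$ as $j\to\infty$. Lemma 2.3(1) and the density of rational directions give the upper bound. ∎

Part (1) controls increments of $T$ only over distances comparable to $|x|$. The next estimate controls radial increments over distances that do not grow with $|x|$.

**Proposition 2.4.** *Let $u$ be as in Theorem 1.3, and let $\varepsilon\in(0,1)$. There are $C_\varepsilon,\eta_0>0$ such that*
$$
T(y)-T(y-k)\ge(1-\varepsilon)\eta T(y)-|k-\eta y|^2-C_\varepsilon
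$$
*for all $y\in\mathbb R^N$, $k\in\mathbb Z^N$ and $0<\eta<\eta_0$.*

*Proof.* Write $\tau=\tau_u$. For $\delta\in(0,1)$, to be chosen, define
$$
F(y,k,\ell)=\tau(y-k,\ell)-\tau(y,\ell)+\eta T(y)-\eta\varepsilon\tau(y,\ell)-\delta|k-\eta y|^2.
$$
It suffices to bound $F$ above independently of $\eta$, and then let $\ell\to0$. Below, $C$ does not depend on $\varepsilon,\delta,\eta$. Since $u^*$ is periodic, (2.3) gives
$$
|\tau(y+l,\ell)-\tau(y,\ell)-T(y+l)+T(y)|\le C\qquad(l\in\mathbb Z^N).\tag{2.13}
$$
Together with Lemma 2.3(1) and Theorem 1.3(1), this yields
$$
F\le T((1-\eta)y)-(1-\eta+\eta\varepsilon)T(y)+C/\delta=-\eta\varepsilon\Phi(y)+o(|y|)+C/\delta.
$$
So $\sup F<\infty$ for each $\eta$. Choose $(y_0,k_0,\ell_0)$ at which $F$ is within $\eta\varepsilon$ of its supremum. Put $z_0=k_0-\eta y_0$ and $p=-2\delta z_0$.

If $|y_0|\le1/\eta$, then
$$
F(y_0,k_0,\ell_0)\le C(1+|z_0|)-\delta|z_0|^2\le C/\delta,
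$$
as required. We show that $|y_0|>1/\eta$ is impossible for a suitable $\delta$ and all small $\eta$.

First replace $k_0$ by a lattice point nearest to $\eta y_0$. By (2.13), $\delta|z_0|^2\le C(1+|z_0|)$. Hence $|p|\le C$, and $|y_0-k_0|\ge1/(2\eta)$ for small $\eta$.

Next compare with $(y_0+l,k_0+l,\ell_0)$ for $l\in\mathbb Z^N$. This leaves $y-k$ unchanged, and (2.13) gives
$$
p\cdot l\le T(y_0+l)-T(y_0)+C+C\eta|l|+\delta|l|^2.
$$
Suppose that $R\ge2$, $\delta R^2\le1$ and $\eta R\le1$. Rounding $y-y_0$ to a lattice point, we obtain
$$
p\cdot(y-y_0)\le T(y)-T(y_0)+C\qquad(|y-y_0|\le R),\tag{2.14}
$$
with $C$ independent of $R$.

Finally keep $k=k_0$ and vary $(y,\ell)$. Put $Z(y,\ell)=\tau(y-k_0,\ell)-\tau(y,\ell)$, $Z_0=Z(y_0,\ell_0)$ and $t_0=\tau(y_0,\ell_0)$. For $|y-y_0|\le R$,
$$
\begin{aligned}Z-Z_0&\le\eta\varepsilon(\tau-t_0+1)+\eta\big[p\cdot(y-y_0)-T(y)+T(y_0)\big]+\delta\eta^2|y-y_0|^2\\&\le\eta\varepsilon(\tau-t_0)+C_2\eta,\end{aligned}
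$$
by (2.14). Here $C_2$ is independent of $\varepsilon,\delta,\eta,R$.

Now choose $A=1+C_2/\varepsilon$, take $R$ from Proposition 2.2, and put $\delta=R^{-2}$. For the pair $u(\cdot-k_0,\cdot)$ and $u$, both (2.7) and (a) hold with $\eta\varepsilon$ in place of $\eta$. For small $\eta$, the ball $\overline B_R(y_0)$ misses both initial supports. In this ball, (2.3) and Theorem 1.3(1) give
$$
\rho_u(\cdot-k_0)\le C(R)e^{-c/\eta}\le\eta\varepsilon/R.
$$
This contradicts Proposition 2.2. ∎

*Proof of Theorem 1.3(2) and (3).* Let $\xi$ be regular, $|y_n|\to\infty$ and $y_n/|y_n|\to\xi$. We may replace $y_n$ by nearest lattice points. Let $\bar u$ be any limit given by Lemma 2.5, with arrival time $\overline T$.

Fix $s>0$, and choose $k\in\mathbb Z^N$ with $|k-s\xi|\le\sqrt N$. For $x\in\mathbb R^N$, apply Proposition 2.4 with $y=y_n+x$ and $\eta=s/|y|$. By part (1), $\eta T(y)\to s\Phi(\xi)$. Therefore
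$$
\overline T(x)-\overline T(x-k)\ge(1-\varepsilon)s\Phi(\xi)-N-C_\varepsilon\qquad\text{for all }x.
$$
This inequality passes to $\mathcal H(\bar u)$. So the slope $p$ of any pulsating semi-wave in $\mathcal H(\bar u)$ satisfies
$$
p\cdot k\ge(1-\varepsilon)s\Phi(\xi)-N-C_\varepsilon.
$$
Divide by $s$, let $s\to\infty$, and then let $\varepsilon\to0$. We get $p\cdot\xi\ge\Phi(\xi)$.

By Theorem 1.2, $p=e/c^*(e)$ for some $e$. Since $\xi$ is regular, $e=e(\xi)$. Lemma 2.6 now shows that $\bar u$ is pulsating, and Theorem 1.2 gives $\bar u=U_{e(\xi)}$. The limit does not depend on the subsequence. The arrival times converge by Lemma 2.5, and Lemma 2.3(2) makes the convergence of the solutions uniform in $t$. This proves (2).

If $\xi$ is not regular, then $\nabla\Phi$ has two distinct limits $p,p'$ along regular directions tending to $\xi$ [22, Theorem 25.6]. Choose $k\in\mathbb Z^N$ with $p\cdot k\ne p'\cdot k$. By (2) and a diagonal argument, $T(y+k)-T(y)$ has both $p\cdot k$ and $p'\cdot k$ as limit points when $|y|\to\infty$ and $y/|y|\to\xi$. Approach to a single $U_e$ would force the limit $e\cdot k/c^*(e)$. This proves (3). ∎

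We end with the average speed of the waves in Theorem 1.1(1).

**Corollary 2.2.** *For the semi-wave in Theorem 1.1(1), the function $T(\cdot+e)-T$ is almost periodic and has a positive mean $1/c$. Moreover,*
$$
T(x+z)-T(x)=\frac{z\cdot e}c+o(|z|)\quad\text{uniformly in }x.
$$

*Proof.* Almost periodicity follows from Lemma 2.5. Use (2.10), whose proof holds for every $N$. Periodicity gives $p\perp\Gamma$, and (2.8) gives $p\cdot e>0$. ∎
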